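\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{observation}{Observation}

\DeclareMathOperator{\sat}{sat}
\DeclareMathOperator{\ssat}{ssat}
\newcommand{\emin}{e_{\min}}
\newcommand{\emax}{e_{\max}}

\title{On Edge-Ordered Saturation Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a graph whose edges are linearly ordered. An edge-ordered graph is $G$-saturated if it has no order-preserving copy of $G$, but gains one whenever a missing edge is inserted anywhere in the order. Let $\sat_e(n,G)$ be the least number of edges in such a graph on $n$ vertices.

Bo\v{s}kovi\'c and Keszegh discovered that this function can be superlinear, and placed their basic example between $n\sqrt{\log n}$ and $n\log n/\log\log n$. We prove that its order is $n\log n/\log\log n$. This is also the order for almost every edge-ordering of a large clique, and it is the largest possible order of a semisaturation function. We characterize the graphs whose semisaturation function is at most linear. For the variant in which the new edge is inserted first, we prove an $O(n\log n)$ bound whenever the first edge of $G$ lies in a triangle, and we show that the order $n\sqrt{\log n}$ also occurs.

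{\bf Keywords: saturation; edge-ordered graphs; covering}
\end{abstract}

\section{Edge-ordered Saturation Problems}

The saturation number of a graph $F$ is the smallest size of a maximal $F$-free graph on $n$ vertices. Its study began with Erd\H{o}s, Hajnal and Moon \cite{EHM}, and K\'aszonyi and Tuza \cite{KT} proved that it is always $O(n)$. Many variants are described in the survey \cite{CFFS}.

We consider the variant introduced by Bo\v{s}kovi\'c and Keszegh \cite{BK}. An \emph{edge-ordered graph} is a simple graph with a linear order $<$ on its edges, and copies of it must respect this order. Throughout, $G$ is a fixed edge-ordered graph with at least two edges and no isolated vertices. Its first and last edges are $\emin$ and $\emax$.

Let $\sat_e(n,G)$ be the minimum number of edges in a $G$-free edge-ordered graph on $n$ vertices in which inserting any missing edge at any position creates a copy of $G$. If only insertion at the first position is required to create a copy, the minimum is denoted $\sat_m(n,G)$. The \emph{semisaturation} functions $\ssat_e$ and $\ssat_m$ are obtained by allowing the host to contain $G$ and asking for a copy through the new edge. Of these four functions, $\ssat_m$ is the smallest and $\sat_e$ is the largest.

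For an edge $e=ab$ of $G$, we say that $H$ \emph{$e$-covers} a pair $\{x,y\}$ if $H$ contains a copy of $G-e$ in which $\{a,b\}$ is mapped to $\{x,y\}$. All of our arguments pass through this notion.

\begin{observation}\label{obs}
\begin{enumerate}
\item A host for $\ssat_m$ must $\emin$-cover each of its non-edges. A host for $\ssat_e$ must also $\emax$-cover them.
\item Let $H$ be an edge-ordered graph on $n$ vertices, and let $P\supseteq E(H)$ be a set of pairs of its vertices. If $H$ $\emin$-covers every pair outside $P$, then $\ssat_m(n,G)\le |P|$. If $H$ is also $G$-free, then $\sat_m(n,G)\le|P|$.
\item The conclusions of part 2 hold for $\ssat_e$ and $\sat_e$ if $E(H)$ splits into an initial segment that $\emax$-covers every pair outside $P$ and a final segment that $\emin$-covers every such pair.
\end{enumerate}
\end{observation}

Part 1 is immediate. In parts 2 and 3, inserting a pair outside $P$ at a permitted position creates $G$, and this remains true after other edges are added. (In part 3, every position is after the whole initial segment or before the whole final segment.) For semisaturation we add all pairs in $P$. For saturation we add edges at permitted positions for as long as the graph stays $G$-free.

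\subsection{Inversions}

An \emph{inversion at $ab$} is a pair $v,w$ of common neighbors of $a$ and $b$ with $av<aw$ and $bv>bw$. The smallest examples are the three orderings $D_0,D_1,D_2$ of $K_4-vw$ that have first edge $ab$ and an inversion at $ab$. Using a theorem of Katona and Szemer\'edi \cite{KS}, Bo\v{s}kovi\'c and Keszegh \cite{BK} showed that an inversion at $\emin$ forces $\ssat_m(n,G)=\Omega(n\sqrt{\log n})$. For $D_0$ they obtained
\[
c_1 n\sqrt{\log n}\le \sat_m(n,D_0)\le \sat_e(n,D_0)\le c_2\frac{n\log n}{\log\log n}.
\]
They also proved that $\ssat_e(n,G)=O(n\log n)$ for every $G$, and that $\sat_m(n,G)=O(n\log n)$ when $\emin=ab$ satisfies $N[a]=N[b]$ and $G-ab$ is bipartite. This left the following problem, which is still described as unresolved in their recent paper \cite{BK2}.

\begin{problem}\label{prob}
Determine the order of magnitude of the saturation function of $D_0$.
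\end{problem}

Call an edge $e$ \emph{critical} if $\chi(G-e)<\chi(G)$. In Section \ref{sec:asym} we prove the following.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item If $G$ has an inversion at $\emin$, then
\[
\ssat_m(n,G)\ge(1-o(1))\frac{n\log n}{\log\log n}.
\]
\item Every $G$ satisfies
\[
\ssat_e(n,G)=O\left(\frac{n\log n}{\log\log n}\right).
\]
The same bound holds for $\sat_m(n,G)$ if $\emin$ is critical, and for $\sat_e(n,G)$ if $\emin$ and $\emax$ are both critical.
\end{enumerate}
\end{theorem}

Hence $\sat_m(n,D_i)=\Theta(n\log n/\log\log n)$ for $i=0,1,2$. With the upper bound quoted above, $\sat_e(n,D_0)$ has this order too, which solves Problem \ref{prob}. The theorem also improves the general semisaturation bound of \cite{BK} to its best possible order.

In Section \ref{sec:linear} we define \emph{tame} edges by a simple condition, and prove that semisaturation is at most linear exactly when the relevant extreme edges are tame. For cliques we get the following.

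\begin{theorem}\label{thm:clique}
Let $G$ be an edge-ordering of $K_r$, where $r\ge3$.
\begin{enumerate}
\item If $G$ has an inversion at $\emin$ or at $\emax$, then $\sat_e(n,G)=\Theta(n\log n/\log\log n)$.
\item We have $\sat_e(n,G)=\Theta(n)$ if and only if $\emin$ and $\emax$ are tame.
\end{enumerate}
\end{theorem}

Only a fraction $1/(r-2)!$ of the orderings of $K_r$ have no inversion at $\emin$, so part 1 applies to almost all of them. In Section \ref{sec:triangle} we extend the $O(n\log n)$ bound for $\sat_m$ to every graph whose first edge lies in a triangle.

Our approach comes from the work of Ferrara et al.\ \cite{Fetal} on edge-colored saturation. They regard a saturated graph as a cover of its complement by multipartite graphs. Following \cite{KS}, they then bound the weight of the cover by treating each vertex as a partially specified row of a matrix and counting its completions. The lower bound in \cite{BK} uses a cover of this kind, with one bipartite graph for each pair $v,w$. We instead treat the whole ordered neighborhood of a vertex as one partial row. A vertex of degree $d$ then has weight $1/d!$ in place of $2^{-\binom d2}$.

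\subsection{Irregularities}

Although the bound $n\sqrt{\log n}$ is not sharp for inversions, it is the true order for another obstruction. Three different orders of magnitude already occur among the orderings of $K_4$. Let
\begin{align*}
G_1&:\ ab<av<bv<aw<bw<vw,\\
G_2&:\ ab<av<bv<aw<vw<bw,\\
G_3&:\ ab<av<aw<bw<bv<vw.
\end{align*}

\begin{theorem}\label{thm:K4}
The functions $\sat_m(n,G_1)$, $\sat_m(n,G_2)$ and $\sat_m(n,G_3)$ have orders $n$, $n\sqrt{\log n}$ and $n\log n/\log\log n$, respectively.
\end{theorem}

The case of $G_3$ follows from Theorem \ref{thm:main}, and $G_1$ is treated at the end of Section \ref{sec:linear}. Two propositions handle $G_2$. The first is the covering argument of \cite{BK} applied to a different configuration.

\begin{proposition}
For large $n$, we have $\ssat_m(n,G_2)>\frac18 n\sqrt{\log_2 n}$.
\end{proposition}

\begin{proof}
Otherwise there is a host $H$ in which at least $n/2$ vertices have degree at most $d=\frac12\sqrt{\log_2 n}$. Toss a fair coin for every ordered pair $(v,w)$ of adjacent vertices. Select a vertex $x$ of degree at most $d$ if, for all such pairs in $N(x)$, the coin shows heads exactly when $xw<vw$. This has probability at least $2^{-d^2}=n^{-1/4}$.

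Nonadjacent vertices $x,y$ have adjacent common neighbors $v,w$ with $vw$ between $xw$ and $yw$, so they are never both selected. The selected vertices therefore form a clique. Taking expectations gives $n^{3/4}/2\le d+1$, a contradiction.
\end{proof}

\begin{proposition}
We have $\sat_m(n,G_2)=O(n\sqrt{\log n})$.
\end{proposition}

\begin{proof}
Let $d=\lceil\sqrt{(\log_2n)/3}\,\rceil$. Consider the rooted tree of depth $d$ in which the children of each internal node are indexed by $\{0,1\}^d$. It has $t=2^{d^2}$ leaves and fewer than $t$ internal nodes, where $n^{1/3}\le t\le n^{1/3+o(1)}$. For a node or leaf $u$ at depth $\ell$, let $\beta_i(u)$ have binary expansion $0.b_1\cdots b_\ell1$, where $b_j$ is the $i$th coordinate of the $j$th step from the root to $u$.

Take three copies of the tree. The vertices of $H$ are the set $Y$ of their internal nodes, $d$ hubs for each copy, two vertices $p,q$, and a set $X$ that brings the total to $n$. Assign distinct triples of leaves to the vertices of $X$.

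For each copy, join every $x\in X$ to the $d$ internal nodes above its leaf. Order the edges at a node $v$ by the lexicographic order of the children of $v$ through which they lead. After all these edges come the edges from the hubs $w_1,\dots,w_d$ of the copy to its internal nodes and to $X$. They are ordered by value, where $w_iv$ has value $\beta_i(v)$ and $w_ix$ has the $\beta_i$-value of the leaf of $x$. Ties are broken arbitrarily.

Two vertices $x,y\in X$ have different leaves in some copy. Let $v$ be the last common ancestor of these leaves, and let $i$ be the first coordinate in which the next two steps differ, say with $0$ for $x$. Then
\[
xv<yv<xw_i<vw_i<yw_i,
\]
so $\{x,y\}$ is $\emin$-covered.

Finally, place before all other edges, in this order, the edges from $Y$ to $p$, from $X$ to $p$, from $Y$ to $q$, the edge $pq$, and the edges from $X$ to $q$. These $\emin$-cover all pairs between $Y$ and $X$.

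The graph $H-\{p,q\}$ is tripartite and $H[X\cup Y]$ is bipartite. Thus every $K_4$ in $H$ has the form $\{p,q,v,x\}$ with $v\in Y$ and $x\in X$. Its last edge is disjoint from its fourth edge, whereas in $G_2$ the last edge is disjoint from the second. So $H$ is $G_2$-free. Apply Observation \ref{obs}, with $P$ consisting of $E(H)$, the pairs inside $Y$, and the pairs that contain $p$, $q$ or a hub. There are $O(dn)$ such pairs.
\end{proof}

\section{Asymptotics}\label{sec:asym}

We begin with the lower bound. By Observation \ref{obs}, the next result implies part 1 of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:lower}
Suppose that $G$ has an inversion at $e$. If an edge-ordered graph $H$ on $n$ vertices $e$-covers all of its non-edges, then
\[
|E(H)|\ge(1-o(1))\frac{n\log n}{\log\log n}.
\]
\end{theorem}

We reduce this to a covering problem. An \emph{order cover} of a graph $\Gamma$ assigns a finite linearly ordered set $L_x$ to each vertex $x$. It is required that, for every edge $xy$, some two elements of $L_x\cap L_y$ appear in opposite orders in $L_x$ and $L_y$. The next lemma combines the completion argument of \cite{KS,Fetal} with a count of permutations in the style of Lubell \cite{L}.

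\begin{lemma}\label{lem:cover}
Every order cover of a graph $\Gamma$ satisfies
\[
\sum_{x}\frac1{|L_x|!}\le\alpha(\Gamma).
\]
\end{lemma}

\begin{proof}
Let $U$ be the union of the sets $L_x$. Exactly $|U|!/|L_x|!$ linear orders of $U$ extend the order of $L_x$. No linear order extends both $L_x$ and $L_y$ when $xy$ is an edge, so each is counted at most $\alpha(\Gamma)$ times.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
We may assume that $|E(H)|\le n\log n$. Put $\Delta=(\log n)^2$, and call a vertex \emph{low} if its degree is at most $\Delta$ and \emph{high} otherwise. There are $o(n)$ high vertices. For a low vertex $x$, let $L_x$ be the set of its high neighbors, ordered as the corresponding edges at $x$.

Let $\Gamma$ be the graph on the low vertices in which two vertices are joined if, in $H$, they are nonadjacent and have no low common neighbor. Such a pair is $e$-covered, and the two vertices of the inversion must be high. Hence the sets $L_x$ form an order cover of $\Gamma$. Each vertex has at most $\Delta+\Delta^2$ non-neighbors in $\Gamma$, so $\alpha(\Gamma)\le2\Delta^2$.

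Let $k=\lfloor\log n/\log\log n\rfloor$. By Lemma \ref{lem:cover}, the number of low vertices with $|L_x|\le k$ is at most
\[
2\Delta^2k!\le 2\Delta^2k^k\le 2\Delta^2\, n\exp\left(-\frac{\log n\,\log\log\log n}{\log\log n}\right)=o(n).
\]
Each edge between a low and a high vertex is counted once in $\sum_x|L_x|$. Therefore $|E(H)|\ge\sum_x|L_x|\ge(1-o(1))nk$.
\end{proof}

The constant $1$ cannot be improved.

\begin{proposition}
The diamond $D$ with order $ab<av<aw<bw<bv$ satisfies
\[
\sat_m(n,D)=(1+o(1))\frac{n\log n}{\log\log n}.
\]
\end{proposition}

\begin{proof}
Let $m$ be least with $m!\ge n$, so that $m=(1+o(1))\log n/\log\log n$. The graph $K_{m,n-m}$ is $D$-free. List its edges one vertex of the large side at a time, using a different permutation of the small side for each. Any two of these permutations order some pair oppositely, so every pair in the large side is $\emin$-covered. Observation \ref{obs} gives $\sat_m(n,D)\le mn$, and Theorem \ref{thm:lower} gives the lower bound.
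\end{proof}

For general $G$ we must also control how the edges at the two ends of $e$ interleave with each other and with all remaining edges. We do this by reusing one set of hubs on many scales. Two lemmas are needed. Both use the Chernoff bound $\Pr(Z\le\mu/2)\le e^{-\mu/8}$, valid for binomial and hypergeometric variables $Z$ of mean $\mu$ \cite[Theorems 2.1 and 2.10]{JLR}. The first lemma iterates the standard random construction of qualitatively independent partitions (see \cite{GKV} for that notion).

Fix integers $R\ge2$ and $k\ge1$. For a large integer $s$, put
\[
T=R^s\qquad\text{and}\qquad m=T^{4(k+1)}.
\]
We regard the $T$ elements of $[R]^s$ as words.

\begin{lemma}\label{lem:code}
There are a constant $c=c(R)>0$ and a family of at least $e^{cms}$ maps $[m]\to[R]^s$ with the following property. For any two distinct members $x,y$ there is a word $\sigma$ of length less than $s$ such that, for all $p,q\in[R]$, the set
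\[
I_{p,q}=\{i: x(i)\text{ begins with }\sigma p\text{ and }y(i)\text{ begins with }\sigma q\}
\]
has at least $m/(2R^2T)$ elements.
\end{lemma}

\begin{proof}
Let $S$ be a set whose size $M$ is large and divisible by $R$. Choose $\lfloor e^{M/(20R^2)}\rfloor$ independent random ordered partitions of $S$ into $R$ equal parts. Two given parts from different partitions meet in at most $M/(2R^2)$ elements with probability at most $e^{-M/(8R^2)}$. By the union bound, we can fix a family $\mathcal Q(S)$ of at least $e^{cM}$ such partitions, with $c=1/(21R^2)$, in which all these intersections are larger.

Build a map one letter at a time. Once $\ell<s$ letters have been chosen, each word of length $\ell$ is assigned to a set $S$ of $m/R^\ell$ elements. Choose the next letter on $S$ according to a member of $\mathcal Q(S)$. Each of the $s$ rounds offers at least $e^{cm}$ choices, and different choices give different maps.

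For two distinct maps, consider the first round in which they differ. In that round some word $\sigma$ has the same set $S$ in both maps, and $S$ is split by two different members of $\mathcal Q(S)$. Since $|S|\ge m/T$, this word $\sigma$ has the required property.
\end{proof}

\begin{lemma}\label{lem:hubs}
The pairs of $[m]$ can be colored with $T$ colors so that the following holds. Let $I_1,\dots,I_k\subseteq[m]$ be sets, not necessarily distinct, of size at least $m/(2R^2T)$, and prescribe a color for each pair $j<j'$. Then there are distinct $i_j\in I_j$ such that every pair $i_ji_{j'}$ has its prescribed color.
\end{lemma}

\begin{proof}
Color the pairs uniformly at random. Let $A,B$ be disjoint sets of size at least $\sqrt m$. A given color occurs at most $|A||B|/(2T)$ times between them with probability at most
\[
\exp\left(-\frac{|A||B|}{8T}\right)\le\exp\left(-\frac{(|A|+|B|)\sqrt m}{16T}\right).
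\]
There are at most $m^{|A|+|B|}$ pairs of sets of these sizes, and $T\le m^{1/8}$. So we can fix a coloring in which this never happens.

Pass to disjoint subsets of the $I_j$, each of size $\lfloor m/(2kR^2T)\rfloor$. For each $j>1$, fewer than $\sqrt m$ elements of $I_1$ see the prescribed color on less than a fraction $1/(2T)$ of $I_j$. Choose $i_1\in I_1$ outside all these exceptional sets. Shrink each $I_j$ to the elements joined to $i_1$ in the prescribed color, and repeat. All sets keep size $\Omega(m/T^{k+1})=\Omega(m^{3/4})$, so the process can be completed.
\end{proof}

\begin{proof}[Proof of part 2 of Theorem \ref{thm:main}]
Fix an edge $e=ab$ of $G$, and let $u_1,\dots,u_k$ be the other vertices. Let $R=|E(G)|$, and let $\rho(f)\in[R]$ be the position of an edge $f$ in $G$. Take the least $s$ with $e^{cms}\ge n$. Increasing $s$ by one multiplies $m$ by a constant, and $s=\Theta(\log m)$, so $m=O(\log n/\log\log n)$.

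Let $X$ be a set of at most $n$ maps from Lemma \ref{lem:code}. Use the words in $[R]^s$ as the colors in Lemma \ref{lem:hubs}. We define a graph $H_e$ on $X$ and a set of hubs $[k]\times[m]$, and give each edge a word.
\begin{itemize}
\item If $u_j$ is adjacent to $a$ or $b$, join each $x\in X$ to each hub $(j,i)$. This edge gets the word $x(i)$.
\item If $u_ju_{j'}\in E(G)$, join $(j,i)$ to $(j',i')$ for all $i\ne i'$. This edge gets the color of $ii'$.
\end{itemize}
Order the edges lexicographically by their words, breaking ties arbitrarily.

Let $x,y\in X$ be distinct, and take $\sigma$ from Lemma \ref{lem:code}. Put $I_j=I_{p,q}$, where $p=\rho(au_j)$ and $q=\rho(bu_j)$. If one of these edges is absent from $G$, choose the corresponding letter arbitrarily. For each edge $u_ju_{j'}$, prescribe a word beginning with $\sigma\rho(u_ju_{j'})$, and prescribe any word for the other pairs. Lemma \ref{lem:hubs} gives $i_1,\dots,i_k$. Map $a$ to $x$, $b$ to $y$ and $u_j$ to $(j,i_j)$. Each edge $f$ of $G-e$ goes to an edge whose word begins with $\sigma\rho(f)$, so the order is preserved. Thus $H_e$ $e$-covers every pair in $X$.

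Now take $H_{\emax}$ and $H_{\emin}$ on the same set $X$, with disjoint sets of hubs and $n$ vertices in total. Put all edges of the former before those of the latter. At most $2kmn$ pairs contain a hub, so Observation \ref{obs} gives the bound on $\ssat_e$.

Suppose that $e$ is critical. A proper coloring of $G-e$ with $\chi(G)-1$ colors gives $a$ and $b$ the same color. It therefore induces a proper coloring of $H_e$ that is constant on $X$, and $H_e$ is $G$-free. Using $H_{\emin}$ alone gives the bound on $\sat_m$. If both extreme edges are critical, the two colorings can be made to agree on $X$. The union is then $G$-free as well, which gives the bound on $\sat_e$.
\end{proof}

Every edge of a clique is critical. Hence part 1 of Theorem \ref{thm:clique} follows from Theorem \ref{thm:lower} and the bound just proved.

\section{Linear Growth}\label{sec:linear}

Fix an edge $ab$ of $G$. Let $E_a$ be the set of edges with both ends in $N[a]\setminus\{b\}$, and define $E_b$ symmetrically. The \emph{span} of a common neighbor $w$ is the closed interval of edges of $G-ab$ between $aw$ and $bw$. We call $ab$ \emph{tame} if there is no inversion at $ab$ and every span satisfies the following condition.
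\begin{quote}
If $aw<bw$, then each edge of $E_a$ in the span is strictly smaller than each edge of $E_b$ in the span. If $bw<aw$, then the reverse holds.
\end{quote}
In particular, no span of a tame edge contains an edge of $E_a\cap E_b$. An edge in no triangle is tame; for such a first edge, the linear bound on $\ssat_m$ below was proved in \cite{BK}.

\begin{theorem}\label{thm:tame}
If $\emin$ is tame, then $\ssat_m(n,G)=O(n)$. Otherwise $\ssat_m(n,G)=\Omega(n(\log n)^{1/6})$. The same dichotomy holds for $\ssat_e(n,G)$, according to whether or not both $\emin$ and $\emax$ are tame.
\end{theorem}

The lower bound uses Schur's argument in the setting of local colorings \cite{GLST}.

\begin{lemma}\label{lem:wild}
If $e$ is not tame and an $n$-vertex graph $H$ $e$-covers all of its non-edges, then $|E(H)|=\Omega(n(\log n)^{1/6})$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:lower}, we may assume that there is no inversion at $e=ab$. After exchanging $a$ and $b$ if necessary, there are a common neighbor $w_0$ and edges $f\in E_b$, $g\in E_a$ with $aw_0<f\le g<bw_0$.

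Let $d=(\log n)^{1/6}$, and suppose that $|E(H)|\le dn/4$. Then $H$ has an independent set $X$ of at least $n/(2d+2)$ vertices, each of degree at most $d$. For $x\in X$, list the edges inside $N[x]$ as $h_1(x),h_2(x),\dots$. There are at most $d^2$ of them. Each pair in $X$ is $e$-covered, so it can be written as $\{x,y\}$ in such a way that
\[
xw<h_j(y)\le h_i(x)<yw
\]
for some common neighbor $w$ and some $i,j$. Color the pair with one such triple $(w,i,j)$. Each vertex of $X$ meets at most $d^5$ colors.

There is no monochromatic triangle. Indeed, if $x,y,z$ form one and $xw<yw<zw$, then its three pairs give $h_i(x)<yw<h_j(z)\le h_i(x)$.

Let $r_k$ be the largest order of a complete graph that can be colored without a monochromatic triangle so that each vertex meets at most $k$ colors. Splitting the neighbors of one vertex by color gives $r_k\le1+kr_{k-1}$. Since $r_0=1$, we have $r_k\le3\cdot k!$. Hence $|X|\le3\lfloor d^5\rfloor!=n^{o(1)}$, a contradiction.
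\end{proof}

\begin{lemma}\label{lem:tame}
Let $e=ab$ be tame, and let $X$ be a set partitioned into classes $X_1,\dots,X_t$. There is an edge-ordered graph on $X$ and $O(t^2)$ new vertices, with $O(|X|+t^2)$ edges, in which $X$ is independent and every pair from two different classes is $e$-covered. If $G$ is an ordering of $K_r$, then $r-2$ new vertices suffice.
\end{lemma}

\begin{proof}
We first describe how the spans overlap. Suppose that the spans of $v$ and $w$ meet and that $aw<bw$. If $bv<av$, then $aw<av$ and $bv<bw$, which is an inversion. So $av<bv$, and the intersection of the two spans starts in $E_a$ and ends in $E_b$. By tameness, the last edge of $E_a$ in either span lies in this intersection, and so it is the same edge for both.

Call a maximal union of overlapping spans a \emph{block}. It follows from the previous paragraph, and its symmetric version, that each block splits into two intervals. One of them, the $a$-part, contains no edge of $E_b$. The other, the $b$-part, contains no edge of $E_a$.

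For $i<j$, form a graph $G_{ij}$ from $G-e$ as follows. Replace $a$ by all vertices of $X_i$, and $b$ by all vertices of $X_j$. Replace any other vertex $u$ by
\[
u,\qquad (u,i),\qquad (u,j)\qquad\text{or}\qquad (u,i,j),
\]
according as $u$ is adjacent to both $a$ and $b$, only to $a$, only to $b$, or to neither. Our graph is the union of the $G_{ij}$, and it has the stated size. Each of its edges comes from one edge of $G$, its \emph{role}. The only exception is that an edge from $X$ to a common neighbor $w$ may have both roles $aw$ and $bw$, and these lie in the same block.

Sort the edges first by the positions of their roles in $G$, treating each block as a single position. It remains to order the edges belonging to one block. Give an edge of $G_{ij}$ the \emph{index} $i$ if its role is in the $a$-part, and the index $j$ otherwise. This is well defined, for the following reasons. An edge with role in $E_a\setminus E_b$ determines $i$, one with role in $E_b\setminus E_a$ determines $j$, and one with role outside $E_a\cup E_b$ determines both. An edge $xw$ with two roles gets the index of the class of $x$ in each of them.

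Sort these edges by increasing index if the $a$-part comes first in $G$, and by decreasing index otherwise. As there is no inversion, the orders of the two parts can be merged into one linear order in which each $aw$ is identified with $bw$. Sort edges of equal index by their roles in this merged order, and break all remaining ties arbitrarily. For $x\in X_i$ and $y\in X_j$, the copy of $G-e$ in $G_{ij}$ through $x$ and $y$ is now correctly ordered.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tame}]
The lower bounds follow from Lemma \ref{lem:wild}. Suppose that $\emin$ and $\emax$ are tame, and let $t=\lceil n^{1/4}\rceil$. Assign distinct vectors in $[t]^4$ to the elements of a set $X$ of size at most $n$. For each of the two extreme edges $e=ab$, apply Lemma \ref{lem:tame} to the four partitions of $X$ given by the coordinates, with fresh new vertices each time. Together these graphs $e$-cover every pair in $X$. The set $Y$ of all new vertices has size $O(\sqrt n)$.

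For each of the two edges, also add a copy of $G-e$ on fresh vertices in which $a$ is replaced by all of $Y$ and $b$ by all of $X$, with edges ordered by role. It $e$-covers every pair between $X$ and $Y$. Choose $|X|$ so that there are $n$ vertices in total, and put all edges made for $\emax$ before all edges made for $\emin$.

There are $O(n)$ edges. Only $O(n)$ pairs lie neither inside $X$ nor between $X$ and $Y$. Observation \ref{obs} now gives $\ssat_e(n,G)=O(n)$. The proof for $\ssat_m$ uses only the graphs made for $\emin$.
\end{proof}

If $G$ is an ordering of $K_r$, we can instead apply Lemma \ref{lem:tame} with classes of size one. The resulting graph for one tame extreme edge is $(r-1)$-colorable, and so is the union of the graphs for two. It is therefore $G$-free, and only $O(n)$ pairs lie outside $X$. So $\sat_m(n,G)=O(n)$ if $\emin$ is tame, and $\sat_e(n,G)=O(n)$ if $\emax$ is tame as well. Both functions are $\Omega(n)$, since a host cannot have two isolated vertices.

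Together with Lemma \ref{lem:wild}, this proves part 2 of Theorem \ref{thm:clique}. The first edge of $G_1$ is tame, so the proof of Theorem \ref{thm:K4} is also complete.

\section{First Edges in Triangles}\label{sec:triangle}

By Theorem \ref{thm:tame}, $\ssat_m(n,G)$ can be superlinear only when $\emin$ lies in a triangle. We now bound the saturation function of all such graphs, with no assumption on the chromatic number.

\begin{theorem}\label{thm:triangle}
If $\emin$ lies in a triangle of $G$, then $\sat_m(n,G)=O(n\log n)$.
\end{theorem}

The underlying graph of our host is the one used for semisaturation in \cite{BK}. What is new is an ordering that makes it $G$-free.

\begin{proof}
Write $\emin=ab$. Take disjoint copies $Q_1,\dots,Q_s$ of $G-\{a,b\}$, where $s=\lceil\log_2n\rceil$, and a set $X$ of further vertices that brings the total to $n$. Assign distinct binary strings of length $s$ to the vertices of $X$. Attach $x\in X$ to $Q_i$ as a copy of $a$ if its $i$th bit is $0$, and as a copy of $b$ otherwise. Each edge of the resulting graph $H$ has an \emph{index} $i$ and a \emph{role} in $E(G)\setminus\{ab\}$. The edges of any triangle of $H$ have a common index, and their roles form a triangle of $G$.

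Call a set of edges of $G$ \emph{closed} if it contains all or none of the edges of each triangle. Let $J$ be the shortest nonempty closed initial segment of $E(G)$. It contains a triangle $C$ through $ab$. Order $H$ as follows. The edges with roles in $J$ come first, sorted by index and then by role. The other edges follow, sorted by role. Ties are broken arbitrarily.

For each fixed index, the edges are sorted by role. Hence every pair in $X$ is $\emin$-covered. Only $O(n\log n)$ pairs lie outside $X$, so by Observation \ref{obs} it suffices to show that $H$ is $G$-free. Suppose that $\psi$ embeds $G$ in $H$, and let $\varphi(f)$ be the role of $\psi(f)$. Then $\varphi$ maps the three edges of any triangle to the three edges of a triangle.

\medskip
\textit{Case 1:} $\varphi(ab)\notin J$.

The whole copy lies in the second part of the order, so $\varphi$ is weakly increasing on $E(G)$. Every edge $f$ of $C$ satisfies $ab\le f\le\varphi(ab)$. Hence
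\[
\varphi^j(ab)\le\varphi^j(f)\le\varphi^{j+1}(ab)\qquad\text{for all }j.
\]
The sequence $\varphi^j(ab)$ is weakly increasing, so it is eventually constant. Some power of $\varphi$ therefore maps all three edges of $C$ to one edge, a contradiction.

\medskip
\textit{Case 2:} $\varphi(ab)\in J$.

Let $i$ be the index of $\psi(ab)$. The edges of $G$ whose images have index $i$ and a role in $J$ form a nonempty closed initial segment. This segment contains $J$. Thus $\varphi$ maps $J$ into $J$ and is weakly increasing there.

Let $F$ be the graph formed by $J$. For $u\in V(F)$, let $\theta(u)$ be the vertex of $G$ that $\psi(u)$ represents with respect to $Q_i$. Then $\theta$ is an endomorphism of $F$ that induces $\varphi$ on the edges. Since $\psi$ is injective, only $a$ and $b$ can have more than one preimage under $\theta$.

We claim that $a$ is not a periodic point of $\theta$. Suppose that it is, and choose $p\ge1$ so that $\theta^p$ is idempotent. Then $\theta^p(a)=a$, so $\varphi^p(C)$ is a triangle through $a$. On $\varphi^p(J)$ the map $\varphi$ is a weakly increasing permutation, and hence the identity. In particular it fixes two edges at $a$, so $\theta(a)=a$. But a copy of $a$ in $X$ meets only $d_F(a)-1$ edges with index $i$ and role in $J$. This contradiction proves the claim. In the same way, $b$ is not periodic.

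Let $u$ be the first periodic point in the sequence $a,\theta(a),\theta^2(a),\dots$. It has both a periodic preimage and a nonperiodic one. So $u\in\{a,b\}$, which is a contradiction.
\end{proof}

\section{Conclusion}

We have determined the growth of the superlinear examples $D_0,D_1,D_2$ of \cite{BK} for $\sat_m$, and of $D_0$ for $\sat_e$. We have also found the largest possible order of a semisaturation function and the exact boundary of linear semisaturation.

We have not settled the question, raised in \cite{BK}, of whether $\sat_m(n,G)=O(n\log n)$ for every $G$. After Theorems \ref{thm:main} and \ref{thm:triangle}, a counterexample must have a first edge that is not critical and lies in no triangle. Its semisaturation function $\ssat_m$ would then be at most linear, so a lower bound would have to use the absence of $G$ from the host. The corresponding question for $\sat_e$ also remains open. We do not know whether a factor $\log\log n$ can always be saved in Theorem \ref{thm:triangle}.

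Finally, Theorems \ref{thm:main} and \ref{thm:tame} place every superlinear semisaturation function between $n(\log n)^{1/6}$ and $n\log n/\log\log n$. We made no attempt to optimize the exponent $1/6$. At least two orders of magnitude occur in this range, and it would be interesting to know whether infinitely many do.

\end{document}
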